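\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\title{The mean-field limit of excitatory-inhibitory\\ neural networks through blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Networks of integrate-and-fire neurons with activity-dependent noise are described at large size by McKean--Vlasov equations that can blow up in finite time. For one population, the dynamics can be continued by a change of time. With both excitation and inhibition, no change of time linearizes the equations, and the outcome of an avalanche depends on the order in which its spikes are delivered. We treat any finite number of leaky populations, with couplings of any sign and size, positive synaptic variances and distributed refractory periods. We define physical solutions through a vector-valued clock that retains the ratios of the synaptic time constants, and we prove that they exist for all time and are unique. The network of size $N$ with synaptic latencies of order $\eps$ stays within $O(\sqrt{\log N/N}+\sqrt\eps)$ of this solution across all blowups, with no nondegeneracy assumption. Propagation of chaos follows. Finally, the limit is independent of the synaptic time constants for all initial data if and only if the recurrent inputs to each population share one mean-to-variance ratio. When they do not, these constants can decide whether almost all or almost none of the excitatory neurons fire.
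\end{abstract}

\section{Introduction}

\subsection{Background}

Large networks of integrate-and-fire neurons are commonly described through the law of one representative neuron per population. We record the state of a neuron as its distance $X>0$ to the spiking threshold. A neuron of population $\alpha\in\{1,\dots,K\}$ spikes when $X$ reaches zero. It then remains inactive for a refractory period with distribution function $P_\alpha$, and restarts from $\Lambda_\alpha>0$. If the spikes of population $\beta$ arrive as a Poisson stream of rate $f_\beta(t)$, they contribute in proportion to $f_\beta$ to both the mean and the variance of the input. This leads to the standard mean-field model of cortical networks \cite{AB,Brunel}:
\begin{equation}\label{eq:PDE}
\partial_t p_\alpha=\partial_x\Big[\Big(\gamma_\alpha x+b_{\alpha0}+\sum_{\beta=1}^K b_{\alpha\beta}f_\beta\Big)p_\alpha\Big]
+\frac12\Big(a_{\alpha0}+\sum_{\beta=1}^K a_{\alpha\beta}f_\beta\Big)\partial_x^2p_\alpha+(f_\alpha*\dd P_\alpha)\,\delta_{\Lambda_\alpha},
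\end{equation}
with $p_\alpha(t,0)=0$. Here $\gamma_\alpha\ge0$ is the leak and the index $0$ refers to the external drive. Population $\beta$ excites population $\alpha$ if $b_{\alpha\beta}>0$ and inhibits it if $b_{\alpha\beta}<0$.

The rates are the fluxes through the threshold. With $s_\alpha=\partial_xp_\alpha(t,0)/2$, this means that
\begin{equation}\label{eq:flux}
f=Mf+\mu,\qquad M_{\alpha\beta}=s_\alpha a_{\alpha\beta},\qquad \mu_\alpha=s_\alpha a_{\alpha0},\qquad 1\le\alpha,\beta\le K.
\end{equation}
The rates diverge when the spectral radius $\rho(M)$ reaches one. Finite-time blowups of such equations were studied in \cite{CCP,CPSS,CS}. They correspond to synchronous events, or multiple firing events, in which a positive fraction of the network spikes at once. In models of cortex, these events are shaped by a race between excitation and inhibition \cite{RY,LCY}.

\subsection{Motivation}

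The existing theory of continuation past a blowup concerns a single population. Taillefumier and Whitman \cite{TW} observed that a nonleaky population whose input has equal mean and variance becomes linear after a change of time. They used this to resolve a first nondegenerate blowup, and they conjectured propagation of chaos. Sadun and Taillefumier \cite{ST} obtained global solutions at large coupling. Dou and Zhou \cite{DZ} independently used a change of time to define a different continuation, for one leaky population without refractory period. Papadopoulos and Taillefumier \cite{PT} proved global well-posedness for one nonleaky population with distributed refractory periods. They also left propagation of chaos as a conjecture, and they pointed to excitatory-inhibitory networks as the models one would like to reach.

When the noise does not depend on the activity, physical solutions for one excitatory population were obtained as limit points of particle systems in \cite{DIRT}. See \cite{DNS} for uniqueness in the related problem without resets, and \cite{DPSZ,DTXZ} for time-change approaches. Multi-type systems with positive feedback and no resets appear in \cite{NS,FS}. In particular, a Perron--Frobenius criterion for their jumps is given in \cite{NS}, where uniqueness is left open.

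Inhibition creates a new difficulty. A neuron may spike if it receives excitation first, and fail to spike if it receives the same inputs in the opposite order. Song \cite{Song} recently showed, in feedforward networks without noise, that this effect is macroscopic in the limit of fast synapses. He left open the construction of an instantaneous dynamics that accounts for the order. In a recurrent network the order is produced by the avalanche itself, and the avalanche grows from a microscopic seed. It is therefore not clear that the large-size limit is deterministic.

To our knowledge, neither uniqueness nor a mean-field limit past a blowup was known for recurrent networks with both excitation and inhibition. We prove both for \eqref{eq:PDE}.

\subsection{Approach}

We start from the particle system of \cite{TW,PT} and give each spike a short latency. Exponential latencies of this kind are used in \cite{LCY}. Fix synaptic rates $r_1,\dots,r_K>0$ and let $R=\mathrm{diag}(r)$.

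\begin{definition}\label{def:net}
The network of size $N$ and latency $\eps\in[0,1]$ has $N$ neurons in each population. All are active at time zero, with independent states of law $p^0_\alpha$. Between deliveries, active neurons follow independent diffusions $\dd X=-(\gamma_\alpha X+b_{\alpha0})\dd t+\sqrt{a_{\alpha0}}\,\dd W$. They spike and reset as above, with independent refractory periods.

A spike of population $\beta$ stays pending for an independent exponential time of mean $\eps/r_\beta$, and is then delivered. At a delivery, each active neuron of population $\alpha$ is decreased by an independent normal variable of mean $b_{\alpha\beta}/N$ and variance $a_{\alpha\beta}/N$. It spikes if its new state is nonpositive. If $\eps=0$, pending spikes are delivered one at a time without any time elapsing, and the next one is chosen with probability proportional to its rate $r_\beta$.

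We write $F^N_\alpha(t)$ for the number of spikes of population $\alpha$ in $[0,t]$, divided by $N$.
\end{definition}

To describe the limit, we replace the scalar time change of \cite{TW} with a curve. Throughout, $|\cdot|$ is the $\ell^1$ norm. A \emph{clock} is a map $\Theta=(\Theta_0,\dots,\Theta_K):\R_+\to\R_+^{K+1}$ with nondecreasing components such that $|\Theta(\sigma)|=\sigma$. We call $\sigma$ the changed time. The component $\Psi=\Theta_0$ is the original time, and $\Theta_*=(\Theta_1,\dots,\Theta_K)$ counts the delivered spikes. Curves of this type are known in impulsive control as graph completions \cite{BR}.

Let $a_\alpha=(a_{\alpha0},\dots,a_{\alpha K})$ and $b_\alpha=(b_{\alpha0},\dots,b_{\alpha K})$. While it is active, a neuron \emph{driven by} $\Theta$ obeys
\begin{equation}\label{eq:SDE}
\dd X=-\gamma_\alpha X\,\dd\Psi-b_\alpha\cdot\dd\Theta+\dd W(a_\alpha\cdot\Theta),\qquad X(0)\sim p_\alpha^0 .
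\end{equation}
It spikes on hitting zero, and it is reset as soon as $\Psi$ has increased by its refractory period. Let $G_\alpha[\Theta](\sigma)$ be its expected number of spikes in $[0,\sigma]$. For $Q\in\R_+^K$, set
\[
\theta^\eps(Q)=\frac{(\eps,RQ)}{\eps+|RQ|}\in\R_+^{K+1},\qquad\text{with the convention }\theta^0(0)=(1,0,\dots,0).
\]

\begin{definition}\label{def:phys}
A clock $\Theta$ is \emph{physical} if $D=G[\Theta]-\Theta_*$ satisfies
\[
D\ge0,\qquad\text{and}\qquad \Theta'=\theta^0(D)\quad\text{a.e. on }\{D\ne0\}.
\]
We then set $\Phi(t)=\inf\{\sigma:\Psi(\sigma)>t\}$ and $F=G\circ\Phi$. The \emph{mean-field neuron} is $t\mapsto X(\Phi(t))$. A \emph{synchronous event} is a jump of $F$.
\end{definition}

The vector $D$ counts the pending spikes and generalizes the scalar buffer of \cite{PT}. While it is nonzero, the original time is frozen and spikes of type $\beta$ are delivered in proportion to $r_\beta D_\beta$. In queueing theory this rule is called discriminatory processor sharing \cite{Kl}. For $K=1$, the definition reduces to $\Psi(\sigma)=\sup_{u\le\sigma}(u-G(u))$, which is the fixed-point problem of \cite{TW,PT} in a different parametrization.

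\subsection{Results}

The following assumptions hold throughout.
\begin{itemize}
\item[(H1)] $a_{\alpha\beta}>0$ for all $1\le\alpha\le K$ and $0\le\beta\le K$. The real numbers $b_{\alpha\beta}$ are arbitrary.
\item[(H2)] Each $P_\alpha$ is Lipschitz and vanishes on $(-\infty,0]$.
\item[(H3)] Each $p^0_\alpha$ is a probability measure on $(0,\infty)$ with a finite limit $s^0_\alpha=\lim_{x\downarrow0}p^0_\alpha((0,x])/x^2$. The matrix $(s^0_\alpha a_{\alpha\beta})_{1\le\alpha,\beta\le K}$ has spectral radius less than one.
\end{itemize}
Assumption (H3) says that the dynamics does not start in a blowup. It holds for all initial laws supported away from zero.

We will see that $\dd G_\alpha=s_\alpha\,a_\alpha\cdot\dd\Theta$ for continuous functions $s_\alpha(\sigma)$. These define $M(\sigma)$ and $\mu(\sigma)$ as in \eqref{eq:flux}.

\begin{theorem}\label{th:wp}
There is a unique physical clock. It satisfies $\sigma\le C(1+\Psi(\sigma))$, so that $F(t)$ is finite for all $t\geq 0$. Every synchronous event begins at a changed time where $\rho(M)=1$.
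\end{theorem}

Our main result identifies this solution as the limit of the network. We set $F=0$ on $(-\infty,0)$.

\begin{theorem}\label{th:limit}
For every $T>0$ there are $C,\kappa>0$ with the following property. Let $N\ge2$, $\eps\in[0,1]$ and
\[
C\Big(\sqrt{\log N/N}+\sqrt\eps\Big)\le\delta\le1/C .
\]
Then, with probability at least $1-Ce^{-\kappa N\delta^2}$,
\begin{equation}\label{eq:levy}
F_\alpha(t-\delta)-\delta\le F^N_\alpha(t)\le F_\alpha(t+\delta)+\delta\qquad\text{for all }t\in[0,T]\text{ and all }\alpha .
\end{equation}
Moreover, if $N\to\infty$ and $\eps\to0$ at any relative speed, then any fixed finite set of neurons converges in law to independent mean-field neurons. This convergence holds jointly for their successive spike times in $[0,\infty]$ and for their states at finitely many continuity times of $F$.
\end{theorem}

Thus the times and the sizes of synchronous events are asymptotically deterministic. Nothing is assumed about the blowups, which may be degenerate or accumulate. For $K=1$ and $\eps=0$, this proves the propagation of chaos conjectured in \cite{PT}, for initially active neurons and with spikes delivered one at a time.

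The rates $r$ do not appear in \eqref{eq:PDE}. The next result says exactly when the limit remembers them.

\begin{theorem}\label{th:dich}
Fix all parameters except $r$ and the initial laws. The following are equivalent.
\begin{itemize}
\item[(i)] For all initial laws satisfying (H3), the function $F$ does not depend on $r$.
\item[(ii)] For each $\alpha$, the ratio $b_{\alpha\beta}/a_{\alpha\beta}$ is the same for all $\beta\in\{1,\dots,K\}$.
\end{itemize}
\end{theorem}

Condition (ii) extends the constant Fano factor assumed in \cite{TW}. It fails as soon as some population receives both excitation and inhibition. For such networks, the coefficients of \eqref{eq:PDE} do not determine the physical continuation, and the discrepancy can be as large as possible.

\begin{theorem}\label{th:ex}
For every $\eta\in(0,1)$, there are an excitatory population $E$, an inhibitory population $I$, and initial laws, satisfying (H1)--(H3), with the following property. If $r_I/r_E$ is small enough, a fraction larger than $1-\eta$ of population $E$ spikes in a single synchronous event before time $1$. If $r_I/r_E$ is large enough, then $F_E(1)\le\eta$.
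\end{theorem}

Our assumptions leave out two cases. Assumption (H1) excludes noise that is independent of the activity, and (H2) excludes the deterministic refractory period of \cite{TW}.

\subsection{Methodology}

The proof of the first two theorems has three steps.

First, we study a neuron driven by a prescribed clock. It is a Brownian motion facing a Lipschitz boundary. Its spike count is continuously differentiable in its own diffusive time, which yields the continuity of $M$ and the existence of physical clocks.

Second, we prove that physical clocks are Lipschitz stable. This is the central point, because $\theta^0$ is singular at $D=0$, where every blowup begins and ends. We show that $\rho(M)\le1$ at such points. We then compare two clocks after reparametrizing them with weights given by a left Perron eigenvector. In these coordinates the comparison splits into a one-dimensional reflection problem and a transverse part. The singularity only speeds up the contraction of the transverse part.

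Third, we show that the finite network satisfies the hypotheses of this stability estimate. Its clock is random and depends on every neuron. We remove this dependence by bracketing each spike between the hitting times of two deterministic boundaries. The argument applies to any physical clock, so it also gives uniqueness.

\subsection{Structure}

Section~\ref{sec:clock} studies driven neurons and constructs physical clocks. Section~\ref{sec:stab} proves the stability estimate. Section~\ref{sec:conv} proves Theorems~\ref{th:wp} and~\ref{th:limit}. Section~\ref{sec:rates} proves Theorems~\ref{th:dich} and~\ref{th:ex}. The first-passage estimates are collected in the appendix.

\section{Dynamics driven by a clock}\label{sec:clock}

In this section, we derive renewal equations for a neuron driven by an arbitrary clock. We use them to construct physical clocks and to locate their blowups. The letters $C$ and $\kappa$ denote large and small positive constants that may change from line to line. We drop the index $\alpha$ when only one population is involved.

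\subsection{Renewal equations}

Given a clock $\Theta$, define
\begin{equation}\label{eq:VB}
V(\sigma)=\int_0^\sigma e^{2\gamma\Psi}\,a\cdot\dd\Theta,\qquad B(\sigma)=\int_0^\sigma e^{\gamma\Psi}\,b\cdot\dd\Theta .
\end{equation}
By (H1), $V$ is an increasing bijection of $\R_+$. A hat denotes composition with $V^{-1}$, as in $\wh B=B\circ V^{-1}$. On bounded intervals, the functions $V$, $V^{-1}$, $\wh B$ and $\wh\Psi$ are Lipschitz, with constants that do not depend on the clock.

An \emph{excursion} is the path of a neuron from time zero, or from a reset, to its next spike. By \eqref{eq:SDE}, along an excursion that starts from $x$ at changed time $u$, the variable $Y=e^{\gamma\Psi}X$ equals
\begin{equation}\label{eq:Y}
Y(\sigma)=e^{\gamma\Psi(u)}x-B(\sigma)+B(u)+W\big(V(\sigma)-V(u)\big),
\end{equation}
where $W$ is a standard Brownian motion. We construct the driven neuron from \eqref{eq:Y}, with an independent $W$ for each excursion.

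In the variable $v=V(\sigma)$, let $H_0(v)$ be the probability that the first spike occurs by $v$. Let $H(w,v)$ be the probability that an excursion started by a reset at $w$ ends by $v$, so that $H(w,v)=0$ for $v\le w$. Let $A(\sigma)$ be the expected number of resets in $[0,\sigma]$.

\begin{proposition}\label{pr:renew}
For every clock, $G\le C(1+\Psi)$, where $C$ depends only on $P$. Moreover,
\begin{equation}\label{eq:renew}
A(\sigma)=\int_0^\sigma P\big(\Psi(\sigma)-\Psi(z)\big)\,\dd G(z),\qquad \wh G(v)=H_0(v)+\int_0^vH(w,v)\,\dd\wh A(w).
\end{equation}
The functions $A$, $H_0$ and $H$ are Lipschitz on bounded sets. The function $\wh G$ is $C^1$ on $\R_+$, with $\wh G'(0)=s^0$ and $\wh G'>0$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
If there are $n+1$ spikes by $\sigma$, then the first $n$ refractory periods sum to at most $\Psi(\sigma)$. The linear bound on renewal functions gives $G\le C(1+\Psi)$. Equations \eqref{eq:renew} follow by conditioning on each spike and on each reset. The first one and (H2) show that $A$ is locally Lipschitz.

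Proposition~\ref{pr:fpt}(i) applies to $p^0$ and to Dirac masses at levels at least $\Lambda$. It shows that $H_0$ and $H(w,\cdot)$ are $C^1$, with derivatives bounded uniformly on bounded sets. It also gives $H_0'(0)=s^0$ and $H_0'>0$ on $(0,\infty)$. Note that $H(w,\cdot)$ is $C^1$ across $v=w$, where its derivative vanishes. The claims on $\wh G$ follow by dominated convergence.

Finally, drive two excursions started at $w$ and $w'$ with the same Brownian motion. At equal elapsed times, their paths differ by at most $C|w-w'|$. Proposition~\ref{pr:fpt}(ii) with a constant $\omega$, and the Lipschitz bound in $v$, give $|H(w,v)-H(w',v)|\le C|w-w'|$.
\end{proof}

We set $s=e^{2\gamma\Psi}\,\wh G'\circ V$. Then $\dd G_\alpha=s_\alpha\,a_\alpha\cdot\dd\Theta$, and therefore
\begin{equation}\label{eq:dD}
\dd D=\Gamma\,\dd\Theta,\qquad \Gamma(\sigma)=\big[\,\mu(\sigma)\ \big|\ M(\sigma)-I\,\big]\in\R^{K\times(K+1)} .
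\end{equation}
The matrix $\Gamma$ is continuous. The entries of $M$ and $\mu$ are positive for $\sigma>0$.

\subsection{Continuity with respect to the clock}

\begin{proposition}\label{pr:cont}
Fix a clock $\Theta$ and the randomness of one neuron, namely its initial state, Brownian motions and refractory periods. Almost surely, for every sequence of clocks $\Theta^n\to\Theta$ locally uniformly, the successive spike and reset times converge in $[0,\infty]$ and the paths \eqref{eq:Y} converge locally uniformly. This remains true if the threshold is inspected only on closed sets whose gaps tend to zero. In particular, $G[\Theta^n]\to G[\Theta]$ locally uniformly.
\end{proposition}

\begin{proof}
The functions \eqref{eq:VB} converge locally uniformly. We argue by induction on the excursions. If the starting time of an excursion tends to infinity, so do all later times. If it has a finite limit, then the path \eqref{eq:Y} converges.

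The limiting path is positive before its hitting time $z$. Since $\wh B$ is Lipschitz, it almost surely takes negative values immediately after $z$. Hence the spike times converge, under either rule of inspection. The next refractory period $\zeta$ is independent of $z$ and has no atoms. So, almost surely, $\Psi(z)+\zeta$ is neither $\sup\Psi$ nor one of the countably many values that $\Psi$ takes on a whole interval. Hence the reset times converge.

Since $G[\Theta]$ is continuous, a given $\sigma$ is almost surely not a spike time. The spike counts therefore converge at $\sigma$, and they are dominated by a renewal count. The convergence of their means is locally uniform by monotonicity.
\end{proof}

\subsection{Existence of physical clocks}

\begin{proposition}\label{pr:exist}
A physical clock exists. Every physical clock satisfies $\sigma\le C(1+\Psi(\sigma))$. If $D(\sigma_0)=0$, then $\rho(M(\sigma_0))\le1$. If moreover $\rho(M(\sigma_0))<1$, then $D=0$ on a right neighborhood of $\sigma_0$.
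\end{proposition}

\begin{proof}
$(i)$ \emph{Existence.} The value $G[\Theta](\sigma)$ depends only on $\Theta|_{[0,\sigma]}$. We can thus solve, on successive intervals of length $1/n$, the Lipschitz differential equation
\[
(\Theta^n)'=\theta^{1/n}\big((Q^n)^+\big),\qquad Q^n(\sigma)=G[\Theta^n]\big((\sigma-1/n)^+\big)-\Theta^n_*(\sigma),\qquad\Theta^n(0)=0 .
\]
This defines a clock. Since $\Theta^n_\beta$ does not increase where $Q^n_\beta\le0$, we have $Q^n\ge0$. Clocks are $1$-Lipschitz, so a subsequence converges locally uniformly to a clock $\Theta$. By Proposition~\ref{pr:cont}, $Q^n\to D$ locally uniformly. Hence $D\ge0$, and $(\Theta^n)'\to\theta^0(D)$ locally uniformly on $\{D\neq0\}$. So $\Theta$ is physical.

For any physical clock, $\sigma=\Psi+|\Theta_*|\le\Psi+|G|\le C(1+\Psi)$.

$(ii)$ \emph{Zeros of $D$.} Suppose that $D(\sigma_0)=0$ and $\rho(M(\sigma_0))>1$. Then $\sigma_0>0$ by (H3), and $M(\sigma_0)$ has a positive left Perron vector $w$. The entries of $w^\top\Gamma$ are positive near $\sigma_0$. By \eqref{eq:dD}, $w\cdot D$ is strictly increasing there. It is thus negative just before $\sigma_0$, a contradiction.

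If $\rho(M(\sigma_0))<1$, take $w^\top=\mathbf 1^\top(I-M(\sigma_0))^{-1}\ge\mathbf 1^\top$. The entries of $w^\top(M-I)$ are negative near $\sigma_0$, and $\Psi'=0$ on $\{D\ne0\}$. Hence $w\cdot D$ decreases wherever it is positive, and it stays zero to the right of $\sigma_0$.
\end{proof}

These facts relate Definition~\ref{def:phys} to \eqref{eq:PDE}. Since $\Psi$ is locally constant on $\{D\neq0\}$, we have $D(\Phi(t))=0$. Thus
\begin{equation}\label{eq:Phi}
\Theta(\Phi(t))=(t,F(t)),\qquad\Phi(t)=t+|F(t)| .
\end{equation}
On an interval where $D=0$ and $\rho(M)<1$, \eqref{eq:dD} reads $(I-M)\Theta_*'=\mu\Psi'$. There $\Psi'>0$ and $F'=(I-M)^{-1}\mu$, which is \eqref{eq:flux}. On this interval the mean-field neuron is the diffusion whose forward equation is \eqref{eq:PDE}.

In particular, no synchronous event occurs at $t=0$. One that occurs at $t>0$ begins at $\Phi(t^-)$, which is a zero of $D$. There $\rho(M)\le 1$, and strict inequality would force $\Psi$ to increase. So $\rho(M)=1$. It remains only to prove the uniqueness assertion of Theorem~\ref{th:wp}.

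\section{Stability of physical clocks}\label{sec:stab}

In this section, we show that a clock must be close to a physical clock $\Theta$ if it follows the delivery rule with a buffer given, up to a small error, by the linearization of \eqref{eq:dD}.

\begin{proposition}\label{pr:stab}
Let $\Theta$ be a physical clock and let $S>0$. There are $C_*,\delta_*>0$ with the following property. Let $\eps\in[0,1]$, $\eta\geq0$ and $\sigma_*\le S$. Let $\Xi$ be a clock and $Q:[0,\sigma_*]\to\R_+^K$ a measurable function such that, a.e. on $[0,\sigma_*]$,
\[
\Xi'=\theta^\eps(Q),\qquad|\Xi-\Theta|\le\delta_*,\qquad\big|Q-D-\Gamma(\Xi-\Theta)\big|\le\eta .
\]
Then $|\Xi-\Theta|\le C_*(\eta+\sqrt\eps)$ on $[0,\sigma_*]$.
\end{proposition}

\begin{proof}
Let $x=|\Xi-\Theta|$. We show that each $\sigma_0\in[0,S]$ has a neighborhood $\mathcal I$ and constants $C,\delta_0>0$ such that, if $\delta_*\le\delta_0$,
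\begin{equation}\label{eq:local}
\sup_{[\sigma_1,\sigma_2]}x\le C\big(x(\sigma_1)+\eta+\sqrt\eps\big)\qquad\text{whenever }[\sigma_1,\sigma_2]\subset\mathcal I\cap[0,\sigma_*].
\end{equation}
The proposition then follows by compactness, applying \eqref{eq:local} a bounded number of times from $x(0)=0$.

We use repeatedly an elementary fact. If $g$ is Lipschitz and $g'\le c$ a.e. on $\{g>y\}$, with $c\geq0$, then $g(\tau)\le\max(g(\tau_1),y)+c(\tau-\tau_1)$ for $\tau\geq\tau_1$.

\medskip
$(i)$ \emph{The case $D(\sigma_0)\ne0$.} Choose $\mathcal I$ on which $|RD|$ is bounded below. There,
\[
|\Xi'-\Theta'|=|\theta^\eps(Q)-\theta^0(D)|\le2\,\frac{\eps+|R(Q-D)|}{|RD|}\le C(\eps+\eta+x).
\]
Gronwall's inequality gives \eqref{eq:local}.

\medskip
$(ii)$ \emph{The case $D(\sigma_0)=0$ with $\sigma_0>0$.} Write $M$, $\mu$ and $\Gamma_0$ for the values at $\sigma_0$. Let $\omega$ be the oscillation of $\Gamma$ on a neighborhood $\mathcal I'$ of $\sigma_0$, to be chosen at the end. The constants $C$ below do not depend on $\mathcal I'$.

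\emph{Choice of weights.} The matrix $J=R(M-I)$ has positive off-diagonal entries. By the Perron--Frobenius theorem, it has a simple real eigenvalue $\chi$ with a positive left eigenvector $m$, and all its other eigenvalues have real part less than $\chi$. With $w=Rm$, we have
\begin{equation}\label{eq:w}
w^\top(M-I)=\chi\,m^\top .
\end{equation}
Apply this identity to a right Perron vector of $M$. Since $\rho(M)\le1$ by Proposition~\ref{pr:exist}, we get $\chi\le0$.

\emph{Reparametrization.} We compare the two clocks at equal values of
\[
\tau=\Xi_0(\sigma)+m\cdot\Xi_*(\sigma)=\Theta_0(\tilde\sigma)+m\cdot\Theta_*(\tilde\sigma).
\]
Both $\sigma$ and $\tilde\sigma$ are bi-Lipschitz functions of $\tau$, and a dot denotes $\dd/\dd\tau$. Let $\Delta(\tau)=\Xi(\sigma)-\Theta(\tilde\sigma)$, so that
\begin{equation}\label{eq:constraint}
m\cdot\Delta_*=-\Delta_0 .
\end{equation}
Summing the components of $\Delta$ gives $|\sigma-\tilde\sigma|\le|\Delta|$. The positivity of the weights gives $|\sigma-\tilde\sigma|\le Cx(\sigma)$. Hence $x(\sigma)\le2|\Delta|\le Cx(\sigma)$.

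Take $\mathcal I$ compactly contained in $\mathcal I'$, and $\delta_0$ so small that $\sigma\in\mathcal I$ implies $\tilde\sigma\in\mathcal I'$. The hypothesis on $Q$ and \eqref{eq:dD} give
\begin{equation}\label{eq:QD}
Q(\sigma)-D(\tilde\sigma)=\Gamma_0\Delta+E,\qquad |E|\le\bar E:=\eta+C\omega\sup|\Delta| ,
\end{equation}
where suprema are over the interval $[\tau_1,\tau_2]$ that corresponds to $[\sigma_1,\sigma_2]$. From now on, $\Xi$ and $Q$ are evaluated at $\sigma$, while $\Theta$ and $D$ are evaluated at $\tilde\sigma$.

Let $Z=w\cdot Q\geq0$ and $\tilde Z=w\cdot D\geq0$. Since $m\cdot RQ=Z$ and $m\cdot RD=\tilde Z$, the delivery rules become
\begin{equation}\label{eq:rules}
(\eps+Z)\,\dot\Xi_0=\eps,\qquad(\eps+Z)\,\dot\Xi_*=RQ,\qquad\tilde Z\,\dot\Theta_0=0,\qquad\tilde Z\,\dot\Theta_*=RD .
\end{equation}
These identities hold a.e., including where $\eps+Z$ or $\tilde Z$ vanishes.

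\emph{The time component.} By \eqref{eq:w}, \eqref{eq:constraint} and \eqref{eq:QD},
\begin{equation}\label{eq:ZZ}
Z-\tilde Z=k\Delta_0+w\cdot E,\qquad k=w\cdot\mu-\chi>0 .
\end{equation}
Where $k\Delta_0<-|w|\bar E$, we have $\tilde Z>0$. There $\dot\Theta_0=0$, and so $\dot\Delta_0\ge0$. Where $k\Delta_0>|w|\bar E+\sqrt\eps$, we have $Z>\sqrt\eps$. There $\dot\Delta_0\le\dot\Xi_0\le\sqrt\eps$. Consequently,
\begin{equation}\label{eq:D0}
\sup|\Delta_0|\le Cy,\qquad\text{where } y=|\Delta(\tau_1)|+\bar E+\sqrt\eps .
\end{equation}

\emph{The transverse component.} By \eqref{eq:rules},
\[
\tilde Z\,\dot\Delta_*=R(Q-D)-(\eps+Z-\tilde Z)\,\dot\Xi_* .
\]
The derivative $\dot\Xi_*$ is bounded. So \eqref{eq:QD}, \eqref{eq:ZZ} and \eqref{eq:D0} give $\tilde Z\dot\Delta_*=J\Delta_*+O(y)$. Let $\Pi$ be the projection onto $m^\perp$ along the right Perron vector of $J$. It commutes with $J$, so $U=\Pi\Delta_*$ satisfies
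\[
\tilde Z\,\dot U=JU+O(y).
\]
The eigenvalues of $J$ on $m^\perp$ have real part less than $\chi\le0$. Hence $m^\perp$ carries an inner product for which $\langle U,JU\rangle\le-\kappa\|U\|^2$. It follows that $\tilde Z\langle U,\dot U\rangle<0$ a.e. on $\{\|U\|>Cy\}$. Since $\tilde Z\ge0$, we have $\langle U,\dot U\rangle<0$ on this set, and therefore $\sup\|U\|\le Cy$. No lower bound on $\tilde Z$ has been used.

By \eqref{eq:constraint}, $\Delta$ is a linear function of $\Delta_0$ and $U$. We conclude that
\[
\sup|\Delta|\le C\big(|\Delta(\tau_1)|+\eta+\sqrt\eps\big)+C\omega\sup|\Delta| .
\]
Choosing $\mathcal I'$ so that $C\omega\le1/2$ yields \eqref{eq:local}.

\medskip
$(iii)$ \emph{The case $\sigma_0=0$.} Here $M=M(0)$ may have zero entries. However, $\rho(M)<1$, and $D=0$ near zero by Proposition~\ref{pr:exist}. We do not reparametrize. Let $\Delta=\Xi-\Theta$, so that $\mathbf 1\cdot\Delta_*=-\Delta_0$. Then $Q=\Gamma_0\Delta+E$, with $E$ as in \eqref{eq:QD}. Define $y$ as in \eqref{eq:D0}. With $w^\top=\mathbf 1^\top(I-M)^{-1}\geq\mathbf 1^\top$, we have
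\[
Z:=w\cdot Q=k\Delta_0+w\cdot E,\qquad k=w\cdot\mu+1 .
\]
Since $Z\ge0$, this gives $k\Delta_0\ge-|w|\bar E$. Where $k\Delta_0>|w|\bar E+\sqrt\eps$, we have $Z>\sqrt\eps$, so $\Delta_0'\le\Xi_0'\le C\sqrt\eps$. Hence $|\Delta_0|\le Cy$ and $|Q|\le Z\le Cy$. Finally, $(I-M)\Delta_*=\mu\Delta_0+E-Q=O(y)$, and we conclude as in $(ii)$.
\end{proof}

\section{Convergence of the finite-size network}\label{sec:conv}

In this section, we express the network in changed time and show that it satisfies the hypotheses of Proposition~\ref{pr:stab} with high probability. We then deduce Theorems~\ref{th:wp} and~\ref{th:limit}.

\subsection{The network in changed time}

The network defines a random clock $\Theta^N$. Between deliveries, $\Psi^N=\Theta^N_0$ increases at unit speed. Each delivery of a spike of population $\beta$ is stretched into an interval of length $1/N$, on which $\Theta_\beta^N$ increases at unit speed. Over such an interval, the increment of \eqref{eq:SDE} has exactly the law of the kick in Definition~\ref{def:net}. So every neuron is driven by $\Theta^N$, except that the threshold is not inspected inside deliveries.

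In Section~\ref{sec:rates} we will also need a variant, the \emph{bridge rule}. Under it, a neuron spikes at the end of a delivery if its path touched zero at any point of that delivery. Everything in this section holds for both rules.

Let $V^N,B^N$ be the functions \eqref{eq:VB} for $\Theta^N$. Let $G^N$, $A^N$ and $Q^N$ be the numbers of spikes, resets and pending spikes in each population, divided by $N$. A spike counts as pending until its delivery is complete. Thus $Q^N$ is constant during deliveries, and
\begin{equation}\label{eq:QN}
|Q^N-(G^N-\Theta^N_*)|\le1/N .
\end{equation}

We build the network event by event from \eqref{eq:Y}, using independent sources of randomness. In each population, they are assigned as follows.
\begin{itemize}
\item The first excursion of neuron $i$ uses its initial state $x_i$ and a Brownian motion $W^{0,i}$.
\item The excursion started by the $k$th reset \emph{of the population}, at changed time $u_k$, uses a Brownian motion $W^k$.
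\item The $k$th spike of the population, at original time $t_k$, uses a refractory period $\zeta_k$. Ties are broken by neuron index.
\end{itemize}
Each step of the construction uses only increments and variables not used before, so it produces the law of Definition~\ref{def:net}. The history up to $u_k$ does not involve $W^k,W^{k+1},\dots$, and $t_k$ does not involve $\zeta_k,\zeta_{k+1},\dots$. By (H2), resets almost surely occur one at a time.

\begin{proposition}\label{pr:conv}
Let $\Theta$ be any physical clock and let $S>0$. There are $C_0,\kappa>0$ such that, if $C_0(\sqrt{\log N/N}+\sqrt\eps)\le\delta\le1/C_0$, then with probability at least $1-C_0e^{-\kappa N\delta^2}$,
\[
\sup_{[0,S]}\big(|\Theta^N-\Theta|+|G^N-G|\big)\le C_0\delta .
\]
\end{proposition}

The proof occupies the next three subsections. We use the envelope
\[
\varphi(\sigma)=\delta e^{L\sigma},
\]
where $L\ge1$ will be chosen large. In this proof, the constants $C$ do not depend on $L$, $\delta$, $N$ or $\eps$. The constant $C_0$ is chosen after $L$. We may therefore assume that $1/N\le\delta/L$, and that $L\varphi$ is as small as we wish on any fixed bounded interval.

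\subsection{Comparison with the mean-field boundary}

Let $n=\lceil N(\max_\alpha G_\alpha(S)+2)\rceil$. Let $\sigma_*$ be the first changed time at which $|\Theta^N-\Theta|=\varphi$ or some population has had $n$ resets. If there is none in $[0,S]$, set $\sigma_*=S$. Up to $\sigma_*$, each population has at most $n$ resets and at most $n+N$ spikes. Let $v_*$ be an upper bound for $V_\alpha(S)$ over all clocks and all $\alpha$.

Fix a population and let $\sigma\le\sigma_*$. In \eqref{eq:VB}, replace $\Psi^N$ by $\Psi$ and integrate by parts. This gives
\begin{equation}\label{eq:Vlin}
\big|V^N-V-e^{2\gamma\Psi}a\cdot(\Theta^N-\Theta)\big|(\sigma)\le C\int_0^\sigma\varphi\le C\varphi(\sigma)/L .
\end{equation}
In particular $|V^N-V|\le C\varphi$, and in the same way $|B^N-B|\le C\varphi$. Hats always refer to the deterministic clock $\Theta$. For $v=V^N(\sigma)$ we have $|V^{-1}(v)-\sigma|\le C\varphi(\sigma)$, and hence
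\begin{equation}\label{eq:hat}
\tfrac12\varphi(\sigma)\le\wh\varphi(v)\le2\varphi(\sigma),\qquad|B^N(\sigma)-\wh B(v)|+|\Psi^N(\sigma)-\wh\Psi(v)|\le C\wh\varphi(v).
\end{equation}

Let $v_k=V^N(u_k)$. For $i\le N$ and $k\le n$, define the \emph{reference excursions}
\[
x_i-\wh B(v)+W^{0,i}(v)\quad(v\geq0),\qquad\Lambda e^{\gamma\wh\Psi(v_k)}-\wh B(v)+\wh B(v_k)+W^k(v-v_k)\quad(v\geq v_k).
\]
By \eqref{eq:hat}, for $\sigma\le\sigma_*$, each true path \eqref{eq:Y} differs from its reference excursion at $v=V^N(\sigma)$ by at most $C_1\wh\varphi(v)$, for some constant $C_1$.

Set $\omega=(C_1+2)\wh\varphi$, which is $1$-Lipschitz on $[0,v_*+1]$. Let $G^\pm(v)$ be the number of reference excursions that have been at or below $\pm\omega$ by $v$, divided by $N$. Let $H_0^\pm$ and $H^\pm$ be the analogues of $H_0$ and $H$ for the boundaries $\pm\omega$. We have $\wh\varphi(w)\le\wh\varphi(v)e^{-\kappa L(v-w)}$ for $w\le v\le v_*+1$. Proposition~\ref{pr:fpt}(ii) therefore gives
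\begin{equation}\label{eq:Hpm}
|H_0^\pm(v)-H_0(v)|+|H^\pm(w,v)-H(w,v)|\le C\wh\varphi(v)/\sqrt L .
\end{equation}
The small factor $1/\sqrt L$ is what allows the argument to close.

\subsection{Concentration estimates}

Define the clock $\Xi(\sigma)=\int_0^\sigma\theta^\eps(Q^N)$. We claim that, outside an event of probability at most $CN^2e^{-\kappa N\delta^2/L^2}$, the following hold for all populations.
\begin{itemize}
\item[(a)] $|\Theta^N-\Xi|\le C\delta/L$ on $[0,S]$.
\item[(b)] For all $t\in[0,S]$,
\[
\Big|\frac1N\sum_{k\le n+N}\big(\mathbf 1_{\{t_k+\zeta_k\le t\}}-P(t-t_k)\big)\Big|\le C\delta .
\]
\item[(c)] For all $v\in[0,v_*]$,
\[
|G^\pm(v)-G^\circ(v)|\le C\wh\varphi(v)/\sqrt L,\qquad\text{where } G^\circ(v)=H_0(v)+\frac1N\sum_{k\le n}H(v_k,v).
\]
\item[(d)] The Brownian motions $W^{0,i}$ and $W^k$, $k\le n$, oscillate by at most $\delta$ on all subintervals of $[0,v_*]$ of length $C_2/N$. Here $C_2$ is a Lipschitz constant of $V^N$ on $[0,S]$, valid for all clocks.
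\end{itemize}
For $C_0$ large, this failure probability is at most $Ce^{-\kappa N\delta^2/(2L^2)}$.

To prove (a), let $\mathbf e_0,\dots,\mathbf e_K$ be the basis vectors of $\R^{K+1}$. Let $\mathcal M$ be the process $\Theta^N-\Xi$ with each delivery collapsed to an instant. Between deliveries, it has drift $\mathbf e_0-\theta$, where $\theta=\theta^\eps(Q^N)$. At a delivery of type $\beta$, it jumps by $(\mathbf e_\beta-\theta)/N$. If $\eps>0$, such deliveries occur at rate $Nr_\beta Q^N_\beta/\eps$, and
\[
\mathbf e_0-\theta+\sum_{\beta=1}^K\frac{r_\beta Q^N_\beta}{\eps}(\mathbf e_\beta-\theta)=0 .
\]
So $\mathcal M$ is a local martingale of finite variation. If $\eps=0$, the drift vanishes between deliveries and each jump has conditional mean zero. Then $\mathcal M$ is a martingale indexed by the deliveries.

Stop $\mathcal M$ after $\lfloor NS\rfloor+1$ deliveries. Each coordinate $\mathcal M_j$ has jumps at most $1/N$ and quadratic variation at most $(S+1)/N$. For $|\xi|\le N/2$, the stochastic exponential of $\xi\mathcal M_j$ dominates $\exp(\xi\mathcal M_j-\xi^2(S+1)/N)$, because $\log(1+z)\geq z-z^2$ for $|z|\le1/2$. The maximal inequality gives
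\[
\Prob{\sup|\mathcal M_j|\ge y}\le2e^{-Ny^2/(4(S+1))},\qquad 0<y\le1 .
\]
Inside a delivery, $\Theta^N-\Xi$ varies by at most $2/N$. This proves (a).

In (b), the summands are bounded martingale differences in $k$, since $t_k$ does not involve $\zeta_k,\zeta_{k+1},\dots$. We apply Azuma's inequality on a grid of mesh $1/N$. The bound extends to all $t$, because the sum of indicators is monotone in $t$ and its compensator is Lipschitz.

For (c), the initial reference excursions are i.i.d. Given all the randomness except $W^k,W^{k+1},\dots$, the $k$th reference excursion is counted in $G^\pm(v)$ with probability $H^\pm(v_k,v)$. Azuma's inequality shows that, on a grid of mesh $1/N$,
\[
\Big|G^\pm(v)-H^\pm_0(v)-\frac1N\sum_{k\le n}H^\pm(v_k,v)\Big|\le\delta/L .
\]
With \eqref{eq:Hpm}, this gives (c) on the grid. The bound extends to all $v$, because $G^\pm$ is monotone and $G^\circ$ is Lipschitz.

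Finally, (d) follows from the reflection principle and a union bound.

\subsection{Linearization of the spike count}

We now complete the proof of Proposition~\ref{pr:conv}. Assume (a)--(d), and let $\sigma\le\sigma_*$.

$(i)$ \emph{Bracketing.} With $G^-=G^\circ=0$ on $(-\infty,0)$, we have
\[
G^-\big(V^N(\sigma)-C_2/N\big)\le G^N(\sigma)\le G^+\big(V^N(\sigma)\big).
\]
Indeed, if a true excursion has ended by $\sigma$, its path has been nonpositive. Its reference excursion has then been at or below $\omega$. Conversely, suppose that a reference excursion is at or below $-\omega$ at some $v\le V^N(\sigma)-C_2/N$. Then the true path is at most $-2\delta$ at some changed time no later than $\sigma-1/N$. By (d), it is still negative at the next inspection, which comes within $1/N$.

Combining this with (c) and \eqref{eq:hat}, we obtain
\begin{equation}\label{eq:G1}
|G^N(\sigma)-G^\circ(V^N(\sigma))|\le C\varphi(\sigma)/\sqrt L .
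\end{equation}

$(ii)$ \emph{Resets.} We have
\[
G^\circ(V^N(\sigma))=H_0(V^N(\sigma))+\int_0^\sigma H\big(V^N(u),V^N(\sigma)\big)\,\dd A^N(u).
\]
Subtract the second equation of \eqref{eq:renew} at $v=V^N(\sigma)$, and integrate by parts. Since $H$ is Lipschitz and $H(v,v)=0$, we get
\begin{equation}\label{eq:G2}
\big|(G^\circ-\wh G)(V^N(\sigma))\big|\le C\int_0^\sigma\big|A^N-\wh A\circ V^N\big|\le C\int_0^\sigma|A^N-A|+C\varphi(\sigma)/L .
\end{equation}
Next, (b) at $t=\Psi^N(\sigma)$ and (H2) show that
\[
\Big|A^N(\sigma)-\int_0^\sigma P\big(\Psi(\sigma)-\Psi(z)\big)\,\dd G^N(z)\Big|\le C\varphi(\sigma).
\]
The integrand is monotone in $z$, is at most one, and vanishes at $z=\sigma$. Comparing with the first equation of \eqref{eq:renew} yields
\begin{equation}\label{eq:A}
|A^N-A|(\sigma)\le C\varphi(\sigma)+y(\sigma),\qquad\text{where } y(\sigma)=\sup_{[0,\sigma]}|G^N-G| .
\end{equation}
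By \eqref{eq:G1}, \eqref{eq:G2}, \eqref{eq:A} and $|V^N-V|\le C\varphi$, we have $y(\sigma)\le C\varphi(\sigma)+C\int_0^\sigma y$. Since $\varphi$ is increasing, Gronwall's inequality gives
\begin{equation}\label{eq:rough}
|G^N-G|+|A^N-A|\le C\varphi\qquad\text{on }[0,\sigma_*].
\end{equation}
Inserting this into \eqref{eq:G2} improves \eqref{eq:G1} to $|G^N-\wh G\circ V^N|\le C\varphi/\sqrt L$.

$(iii)$ \emph{Conclusion.} The function $\wh G'$ is uniformly continuous on $[0,v_*]$. For $C_0$ large, it follows that
\[
\big|\wh G(V^N)-\wh G(V)-\wh G'(V)(V^N-V)\big|\le\varphi/L .
\]
With \eqref{eq:Vlin}, this gives
\[
\big|G^N_\alpha-G_\alpha-s_\alpha\,a_\alpha\cdot(\Theta^N-\Theta)\big|\le C\varphi/\sqrt L\qquad\text{on }[0,\sigma_*],\text{ for every }\alpha .
\]
By \eqref{eq:QN} and (a), we deduce that $|Q^N-D-\Gamma(\Xi-\Theta)|\le C\varphi(\sigma_*)/\sqrt L$ on $[0,\sigma_*]$. Also $|\Xi-\Theta|\le C\varphi(S)\le\delta_*$ there. Proposition~\ref{pr:stab} and (a) now give
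\[
|\Theta^N-\Theta|(\sigma_*)\le C\varphi(\sigma_*)/\sqrt L+C_*\sqrt\eps .
\]
Choose $L$ so that $C/\sqrt L\le1/4$, and take $C_0\ge4C_*$. The right side is then at most $\varphi(\sigma_*)/2$. Moreover, \eqref{eq:rough} gives $A^N_\alpha(\sigma_*)\le G_\alpha(S)+1<n/N$. Neither stopping condition holds at $\sigma_*$, so $\sigma_*=S$. The proposition follows from the definition of $\sigma_*$ and from \eqref{eq:rough}. \qed

\subsection{Uniqueness and propagation of chaos}

\begin{proof}[Proof of Theorem~\ref{th:wp}]
Only uniqueness remains. Apply Proposition~\ref{pr:conv} with $\eps=0$ and $\delta=N^{-1/4}$. It shows that $\Theta^N$ converges in probability, locally uniformly, to any given physical clock. So there is only one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
Let $\Phi^N(t)=\inf\{\sigma:\Psi^N(\sigma)>t\}$, so that $F^N=G^N\circ\Phi^N$. Take $S>\Phi(T+1)$, and apply Proposition~\ref{pr:conv} with $\delta/C_0$ in place of $\delta$. On the resulting event, $|\Psi^N-\Psi|\le\delta$ on $[0,S]$. With $\Phi=0$ on $(-\infty,0)$, this implies
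\begin{equation}\label{eq:PhiN}
\Phi(t-\delta)\le\Phi^N(t)\le\Phi(t+\delta),\qquad0\le t\le T .
\end{equation}
Since $|G^N-G|\le\delta$ and $G$ is nondecreasing, \eqref{eq:levy} follows.

For the last assertion, build the network so that each neuron has its own sequences of Brownian motions and refractory periods. This does not change its law, so $\Theta^N\to\Theta$ in probability. Drive the mean-field neurons by $\Theta$ with the same randomness. They are independent, since $\Theta$ is deterministic.

Apply Proposition~\ref{pr:cont} along almost surely convergent subsequences. The spike times, reset times and excursions of each fixed neuron converge in probability in changed time. Since $\Psi(\infty)=\infty$, the spike times also converge in original time. At a continuity time $t$ of $F$, \eqref{eq:Phi} and \eqref{eq:PhiN} give $\Phi^N(t)\to\Phi(t)$ in probability. Almost surely, $\Phi(t)$ is neither a spike time nor a reset time, because $G$ and $A$ are continuous. Hence the states at time $t$ converge.
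\end{proof}

\section{Dependence on the synaptic rates}\label{sec:rates}

In this section, we determine when the order of deliveries affects the limit. We then exhibit a network in which it has the largest possible effect.

\subsection{Networks with a common mean-to-variance ratio}

\begin{proof}[Proof of Theorem~\ref{th:dich}, (ii) implies (i)]
The argument is the abelian property of sandpile models \cite{Dhar}. Suppose that $b_{\alpha\beta}=k_\alpha a_{\alpha\beta}$ for all $\beta\ge1$. Consider the network with $\eps=0$ and the bridge rule, where each neuron has its own randomness.

Take an avalanche at original time $t$, and let $j\in\mathbb N^K$ count the deliveries made so far in it. Since the avalanche began, $V^N_\alpha$ has increased by $e^{2\gamma_\alpha t}\sum_\beta a_{\alpha\beta}j_\beta/N$. The function $B^N_\alpha$ has increased by $k_\alpha e^{-\gamma_\alpha t}$ times this amount. By \eqref{eq:Y}, each active neuron follows a path in the variable $V^N_\alpha$ that does not depend on the order of deliveries. Under the bridge rule, the vector of spikes emitted so far is thus a nondecreasing function $\mathcal T(j)$.

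A delivery of type $\beta$ is possible exactly when $j_\beta<\mathcal T_\beta(j)$, and the avalanche stops when $j=\mathcal T(j)$. Let $j^*$ be any fixed point of $\mathcal T$. If $j\le j^*$ and a delivery of type $\beta$ is possible, then $j_\beta<\mathcal T_\beta(j^*)=j^*_\beta$. So $j\le j^*$ still holds after that delivery. Hence every order of deliveries stops at the least fixed point, with the same state of the network.

By induction on the avalanches, $F^N$ does not depend on $r$. The bound \eqref{eq:levy} holds for the bridge rule, so $F$ does not depend on $r$ either.
\end{proof}

\subsection{Networks with distinct ratios}

\begin{proof}[Proof of Theorem~\ref{th:dich}, (i) implies (ii)]
Suppose that (ii) fails. After relabeling, there is a population $\alpha$ such that $k_1>k_2$, where $k_\beta=b_{\alpha\beta}/a_{\alpha\beta}$.

For small $m>0$, choose the initial laws as follows. Populations $1$ and $2$ each have mass $1/2$ at $m^2$. Population $\alpha$ has mass $m$ at $1$, and we call these neurons probes. All remaining mass is at $1/m$. Assumption (H3) holds with $s^0=0$. Let $\pi=(1/2,1/2,0,\dots,0)$ and $\sigma_m=\Phi(m^2)$. By Theorem~\ref{th:wp}, $\sigma_m\le C$.

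$(i)$ \emph{The first avalanche.} For $\sigma\le C$, a neuron started at $m^2$ has not spiked by $\sigma$ with probability $O(m^2/\sqrt\sigma)$, by \eqref{eq:surv}. A neuron started at $1/m$ has spiked with probability $O(m^2)$. By (H2), the expected number of resets up to $\sigma_m$ is $O(m^2)$. Let $h_m(\sigma)$ be the probability that a probe has spiked by $\sigma$. Then
\begin{equation}\label{eq:probe}
G_\beta(\sigma)=\pi_\beta+m\,h_m(\sigma)\mathbf 1_{\{\beta=\alpha\}}+O(m^2/\sqrt\sigma),\qquad0<\sigma\le\sigma_m .
\end{equation}
The neurons started at $m^2$ alone give $|D|\ge|G|-\sigma\ge1-\sigma-Cm^2/\sqrt\sigma$ for $\sigma\le1$. For small $m$, it follows that $D\ne0$ on $[m^3,1-\sqrt m]$. Hence $\Psi(1-\sqrt m)\le m^3$, and $\sigma_m\ge1-\sqrt m$. By \eqref{eq:Phi} and \eqref{eq:probe}, $\sigma_m\to1$.

On $[m^3,1-\sqrt m]$ we have $\Theta'=\theta^0(D)$, with $D=\pi-\Theta_*+O(\sqrt m)$. As $m\to0$, the clock therefore converges on $[0,1]$ to the unique solution of $\Theta'=\theta^0(\pi-\Theta_*)$ with $\Theta(0)=0$. This solution traces the curve
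\[
\Psi=0,\qquad\Theta_\beta=\pi_\beta\big(1-e^{-r_\beta\ell}\big),\qquad0\le\ell\le\infty .
\]
Let $h(r)$ be the probability that a probe spikes along this curve. Proposition~\ref{pr:cont} and \eqref{eq:probe} give
\begin{equation}\label{eq:Fprobe}
F_\alpha(m^2)=\pi_\alpha+m\big(h(r)+o(1)\big).
\end{equation}

$(ii)$ \emph{Two orders of delivery.} Take $r=(2,1,1,\dots)$ and $\tilde r=(1,2,1,\dots)$. Along both curves, $V=a_{\alpha1}\Theta_1+a_{\alpha2}\Theta_2$ runs from $0$ to the same value $v_1$, and
\[
B=k_2V+(k_1-k_2)a_{\alpha1}\Theta_1 .
\]
For $0<V<v_1$, we have $\Theta_1>\Theta_2$ on the first curve and $\Theta_1<\Theta_2$ on the second. So $\Theta_1$ exceeds $V/(a_{\alpha1}+a_{\alpha2})$ on the first curve and is smaller than it on the second. Hence $\wh B$ is strictly larger for $r$ than for $\tilde r$ on $(0,v_1)$.

A probe spikes when $1+W$ meets $\wh B$. Since the Wiener measure has full support, $h(r)>h(\tilde r)$. By \eqref{eq:Fprobe}, the two functions $F$ differ when $m$ is small.
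\end{proof}

\subsection{An all-or-nothing synchronous event}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
Take all $a_{\alpha\beta}=1$ and no leak, so that $V(\sigma)=\sigma$. Let $b_{EE}=\lambda>0$ and $b_{EI}=-\nu<0$, and let all other $b_{\alpha\beta}$ vanish. Take refractory periods uniform on $[2,3]$, and
\[
p^0_E=\frac\eta2\,\delta_{x_0}+\Big(1-\frac\eta2\Big)\delta_1,\qquad p^0_I(\dd x)=xe^{-x^2/2}\,\dd x .
\]
Then $s^0=(0,1/2)$, and (H3) holds. Set $k=\eta/200$. Choose successively $\lambda$, then $\nu>6\lambda$, then $x_0>0$, so that
\[
\Prob{2+W(k)\le\lambda k/2}\ge1-k,\qquad e^{-(\nu/6-\lambda)}\le\eta/2,\qquad\nu x_0\le1/2,\qquad x_0^2\le k/4 .
\]
We work on $[0,\Phi(1)]$. No neuron resets there, so $G_E,G_I\le1$ and $1\le\Phi(1)\le3$. Inhibitory neurons are Brownian motions in changed time, which gives
\[
G_I(\sigma)=1-(1+\sigma)^{-1/2},\qquad G_I'\le1/2,\qquad G_I(\sigma)\ge\sigma/6 .
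\]
An excitatory neuron started at $x$ follows $Y=x+W-\lambda\Theta_E+\nu\Theta_I$. Let $q=r_I/r_E$.

$(i)$ \emph{Slow inhibition.} Let $q\le\min(k/4,1/(2\nu))$. The neurons started at $x_0$ give
\[
G_E(x_0^2)\ge\frac\eta2\,\Prob{2x_0+W(x_0^2)\le0}\ge2k .
\]
So $D_E\ge k$ on $[x_0^2,k]$. On this interval $\Psi'=0$ and $\Theta_I'\le q/k$. Hence $\Psi(k)+\Theta_I(k)\le x_0^2+q$. It follows that $\Theta_E(k)\ge k/2$ and $\nu\Theta_I(k)\le1$.

Every excitatory path thus satisfies $Y(k)\le2+W(k)-\lambda k/2$, and so $G_E(k)\ge1-k$. The component of $\{D\ne0\}$ that contains $[x_0^2,k]$ begins at some $\sigma_1\le x_0^2$, where $G_E(\sigma_1)=\Theta_E(\sigma_1)\le k$. So $F_E$ jumps by at least $1-2k>1-\eta$ at the time $\Psi(\sigma_1)<1$.

$(ii)$ \emph{Fast inhibition.} Let $q\ge2\nu$. Where $D_I>1/q$, we have $r_ID_I>r_ED_E$, and so $\Theta_I'\ge1/2\ge G_I'$. Hence $D_I\le1/q$ throughout, and $\nu\Theta_I\ge\nu\sigma/6-1/2$. A neuron started at $1$ then satisfies
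\[
Y(\sigma)\ge1/2+W(\sigma)+(\nu/6-\lambda)\sigma .
\]
It spikes with probability at most $e^{-(\nu/6-\lambda)}\le\eta/2$. Therefore $F_E(1)\le\eta$.
\end{proof}

\appendix
\section{First passage through a Lipschitz boundary}

This appendix gives the two first-passage estimates used above. We first note that the explicit law of the minimum of a drifted Brownian motion gives, for $y,\ell\ge0$,
\begin{equation}\label{eq:surv}
\Prob{y+\ell u+W(u)>0\text{ for all }u\le v}\le y\Big(\sqrt{2/(\pi v)}+2\ell\Big).
\end{equation}

\begin{proposition}\label{pr:fpt}
Let $c$ be $\ell$-Lipschitz with $c(0)=0$. Let $x$ be independent of $W$, with a nonzero sub-probability law $p$ on $(0,\infty)$ such that $p((0,y])\le C_py^2$ for all $y>0$. Let $Y(v)=x+c(v)+W(v)$. Fix $v_*>0$. The constants $C$ below depend only on $\ell$ and $v_*$.
\begin{itemize}
\item[(i)] The first hitting time $\tau$ of zero by $Y$ has a continuous positive density $h\le CC_p$ on $(0,v_*]$. If $p((0,y])/y^2\to s$ as $y\downarrow0$, then $h(0^+)=s$.
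\item[(ii)] Let $\omega\ge0$ be $1$-Lipschitz, and let $\tau^\pm=\inf\{v\geq0:Y(v)\le\pm\omega(v)\}$. Then $\tau^+\le\tau\le\tau^-$, and for $v\le v_*$,
\[
\Prob{\tau^+\le v<\tau^-}\le CC_p\Big(\omega(0)^2+\int_0^v\frac{\omega(u)}{\sqrt{v-u}}\,\dd u\Big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ Let $\psi(v,y)=y(2\pi v^3)^{-1/2}e^{-y^2/(2v)}$. We use the following classical result \cite{Fer,Pes}. If $c$ is $C^1$ and $x>0$ is deterministic, then $\tau$ has a continuous density $h_x$, which solves
\begin{equation}\label{eq:volt}
h_x(v)=\psi(v,x+c(v))-\mathcal Kh_x(v),\qquad\mathcal Kg(v)=\int_0^v\psi\big(v-u,c(v)-c(u)\big)\,g(u)\,\dd u .
\end{equation}
The kernel of $\mathcal K$ is continuous for $u<v$ and is bounded by $\ell(v-u)^{-1/2}$. So $h_x$ is given by a Neumann series, which converges uniformly over all $\ell$-Lipschitz functions $c$.

If $c$ is only Lipschitz, approximate it uniformly by $C^1$ functions with the same Lipschitz constant. The terms of the series converge boundedly. The hitting times converge almost surely, because $Y$ crosses zero immediately after hitting it. Hence \eqref{eq:volt} remains valid.

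We have $|\psi(v,x+c(v))|\le Cv^{-1}e^{-x^2/(8v)}$, and $\int e^{-x^2/(8v)}p(\dd x)\le8C_pv$. We may thus integrate the series in $x$. This gives
\[
h=h^0-\mathcal Kh,\qquad h^0(v)=\int\psi(v,x+c(v))\,p(\dd x),\qquad |h^0|+h\le CC_p .
\]
The function $h^0$ is continuous on $(0,v_*]$. The function $\mathcal Kh$ is continuous and is $O(\sqrt v)$. To find $h(0^+)$, define $p_v((0,y])=p((0,y\sqrt v])/v$. This is at most $C_py^2$ and tends to $sy^2$. Integration by parts and dominated convergence give
\[
h^0(v)=\int\psi\big(1,y+c(v)/\sqrt v\big)\,p_v(\dd y)\longrightarrow2s\int_0^\infty y\,\psi(1,y)\,\dd y=s\qquad\text{as }v\downarrow0 .
\]

For positivity, fix $v>0$. The process $\tilde Y(u)=x+c(v)-\ell(v-u)+W(u)$ lies below $Y$ on $[0,v]$ and equals $Y$ at $v$. With positive probability, $\tau>v/2$ and $\tilde Y(v/2)>0$. The transition density over $[v/2,v]$ of $\tilde Y$ killed at zero, from $y_0$ to $y$, is a Gaussian density times $1-e^{-4yy_0/v}$. Hence the law of $Y(v)$ on $\{\tau>v\}$ dominates $\kappa y\,\dd y$ on $(0,1)$, for some $\kappa>0$. As $d\downarrow0$,
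\[
\Prob{v<\tau\le v+d}\ge\kappa\int_0^1y\,\Prob{y+\ell d+W(d)\le0}\,\dd y=\big(\kappa/4+o(1)\big)d .
\]
So $h(v)>0$.

$(ii)$ The event $x\le2\omega(0)$ has probability at most $4C_p\omega(0)^2$. On its complement, $x-\omega(0)\ge x/2$. So the law of $x-\omega(0)$ on this complement satisfies the hypothesis with constant $4C_p$. By $(i)$, applied to $c-\omega+\omega(0)$, the time $\tau^+$ has a density at most $CC_p$ there.

If $\tau^+=u$, then $Y(u)$ lies at height $2\omega(u)$ above the lower boundary. By the strong Markov property and \eqref{eq:surv}, the path avoids that boundary until $v$ with probability at most $C\omega(u)(v-u)^{-1/2}$. Integrating in $u$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AB} D.~J. Amit and N. Brunel. Model of global spontaneous activity and local structured activity during delay periods in the cerebral cortex. \emph{Cereb. Cortex} 7 (1997), 237--252.

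\bibitem{BR} A. Bressan and F. Rampazzo. On differential systems with vector-valued impulsive controls. \emph{Boll. Un. Mat. Ital. B} (7) 2 (1988), 641--656.

\bibitem{Brunel} N. Brunel. Dynamics of sparsely connected networks of excitatory and inhibitory spiking neurons. \emph{J. Comput. Neurosci.} 8 (2000), 183--208.

\bibitem{CCP} M.~J. C\'aceres, J.~A. Carrillo and B. Perthame. Analysis of nonlinear noisy integrate \& fire neuron models: blow-up and steady states. \emph{J. Math. Neurosci.} 1 (2011), art. 7.

\bibitem{CS} M.~J. C\'aceres and R. Schneider. Blow-up, steady states and long time behaviour of excitatory-inhibitory nonlinear neuron models. \emph{Kinet. Relat. Models} 10 (2017), 587--612.

\bibitem{CPSS} J.~A. Carrillo, B. Perthame, D. Salort and D. Smets. Qualitative properties of solutions for the noisy integrate and fire model in computational neuroscience. \emph{Nonlinearity} 28 (2015), 3365--3388.

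\bibitem{DIRT} F. Delarue, J. Inglis, S. Rubenthaler and E. Tanr\'e. Particle systems with a singular mean-field self-excitation. Application to neuronal networks. \emph{Stochastic Process. Appl.} 125 (2015), 2451--2492.

\bibitem{DNS} F. Delarue, S. Nadtochiy and M. Shkolnikov. Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness. \emph{Probab. Math. Phys.} 3 (2022), 171--213.

\bibitem{Dhar} D. Dhar. Self-organized critical state of sandpile automaton models. \emph{Phys. Rev. Lett.} 64 (1990), 1613--1616.

\bibitem{DPSZ} X. Dou, B. Perthame, D. Salort and Z. Zhou. Noisy integrate-and-fire equation: continuation after blow-up. arXiv:2409.14749.

\bibitem{DTXZ} X. Dou, L. Tao, Z. Xue and Z. Zhou. Resolving the blow-up: a time-dilated numerical framework for multiple firing events in mean-field neuronal networks. arXiv:2603.18475.

\bibitem{DZ} X. Dou and Z. Zhou. Dilating blow-up time: a generalized solution of the NNLIF neuron model and its global well-posedness. arXiv:2206.06972.

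\bibitem{FS} Z. Feinstein and A. S{\o}jmark. Contagious McKean--Vlasov systems with heterogeneous impact and exposure. \emph{Finance Stoch.} 27 (2023), 663--711.

\bibitem{Fer} B. Ferebee. The tangent approximation to one-sided Brownian exit densities. \emph{Z. Wahrsch. Verw. Gebiete} 61 (1982), 309--326.

\bibitem{Kl} L. Kleinrock. Time-shared systems: a theoretical treatment. \emph{J. ACM} 14 (1967), 242--261.

\bibitem{LCY} Y. Li, L. Chariker and L.-S. Young. How well do reduced models capture the dynamics in models of interacting neurons? \emph{J. Math. Biol.} 78 (2019), 83--115.

\bibitem{NS} S. Nadtochiy and M. Shkolnikov. Mean field systems on networks, with singular interaction through hitting times. \emph{Ann. Probab.} 48 (2020), 1520--1556.

\bibitem{PT} N. Papadopoulos and T. Taillefumier. Physical blowups via buffered time change in a mean-field neural network. arXiv:2508.15961.

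\bibitem{Pes} G. Peskir. On integral equations arising in the first-passage problem for Brownian motion. \emph{J. Integral Equations Appl.} 14 (2002), 397--423.

\bibitem{RY} A.~V. Rangan and L.-S. Young. Emergent dynamics in a model of visual cortex. \emph{J. Comput. Neurosci.} 35 (2013), 155--167.

\bibitem{ST} L. Sadun and T. Taillefumier. Global solutions with infinitely many blowups in a mean-field neural network. arXiv:2205.08035.

\bibitem{Song} T. Song. Order-sensitive fast-synapse limits in sparse excitatory-inhibitory threshold-reset networks. arXiv:2608.16701.

\bibitem{TW} T. Taillefumier and P. Whitman. Characterization of blowups via time change in a mean-field neural network. arXiv:2205.07155.

\end{thebibliography}

\end{document}
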